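\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\Rn}{\mathbb{R}^9}

\begin{document}

\begin{center}
{\LARGE\bf Closed Tachyon Descent Relations in Type 0A/0B}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The D+ and D$-$ branes of the type 0 theories form two identical descent chains under open
tachyon kinks and the $(-1)^{F_L^s}$ orbifold. We find the descent relations for a third
operation, the closed tachyon condensation that removes dimensions of space. If the tachyon
is a quadratic form with $r_+$ positive and $r_-$ negative eigenvalues, a generic D$p\pm$
with $r_\pm\le p\le 9+r_\pm$ becomes a D$(p-r_\pm)\pm$. We solve the problem for planar
branes of any orientation, position and constant magnetic flux. The known chains appear as
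special cases. The open tachyon is the position of a stable brane in a removed direction,
the kink is a rotation of that brane, and a change of sign of one eigenvalue reproduces the
orbifold step. That change moves D+ and D$-$ branes in opposite directions along their chains.
\end{abstract}

\section*{Introduction}

In this paper, we add a third operation to the descent relations of type 0 D-branes and show
that it reproduces the two known ones. Sen's relations \cite{sen} connect D-branes by kinks
of the open string tachyon and by the $(-1)^{F_L^s}$ orbifold. Thompson \cite{thompson}
extended them to type 0 and found two identical chains, one for D+ branes and one for D$-$
branes. Correspondingly, the charges lie in two copies of K-theory \cite{kpt}. The type 0
theories also have a closed string tachyon, whose condensation can remove dimensions of space
\cite{hs1,hs2}. We determine what this does to the branes.

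Earlier work on this question has been mainly topological. Kaidi \cite{kaidi} argued that the
K-theory classification of branes persists when dimensions are removed. Anastasi, Montero,
Uranga and Wang \cite{amuw}, following \cite{hmpt}, used a worldsheet Majorana mode to argue
that a charged brane becomes uncharged on crossing a 0A/0B wall. Garc\'ia-Etxebarria, Montero
and Uranga \cite{gmu} took branes filling all the extra directions as probes, and explicitly
set aside the fate of the other R-R charges. Branes have also been followed through other
closed tachyon decays \cite{mt,green}. We know of no earlier rule that takes a given brane in
a dimension-changing background and returns the brane that is left.

Sections 1 and 2 review the background and its D-branes, and section 3 states the rule. In
section 4, we derive an exact identity, valid for any brane, that trades the sign of the
closed tachyon for an open tachyon. Section 5 proves the rule. In section 6, we recover the
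chains of \cite{thompson} from a single stable brane and obtain arbitrary open tachyon
profiles. Section 7 compares the two values of $\eta$ and treats the type II theories. We work
at string tree level throughout.

\section{Closed Tachyon Background}

Consider type 0 strings in $10+k$ dimensions, with a linear dilaton to balance the central
charge. We write the spatial coordinates as $Z=(X,Y)$, with $X\in\Rn$ and
$Y\in V=\mathbb{R}^k$, in units where $2\pi\alpha'=1$. The closed tachyon enters the
worldsheet theory as a $(1,1)$ superpotential \cite{hs1}, which we take to be
\begin{equation}
W=\tfrac12\,Y\cdot MY\,,\qquad M=m\hat M\,.
\label{W}
\end{equation}
Here $m>0$, and $\hat M$ is a fixed invertible symmetric matrix with $r_+$ positive and $r_-$
negative eigenvalues. We extend $M$ by zero to $\Rn$ and write $|M|=\sqrt{M^2}$.

The $Y$ multiplets are massive, so a ten-dimensional type 0 theory remains at low worldsheet
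energies. As in \cite{hs1,hs2}, the additive constant in $W$ is tuned so that this theory has
no closed tachyon vev. Reversing the sign of one eigenvalue of $M$ multiplies the worldsheet
path integral by $(-1)^{\rm Arf}$ and exchanges 0A with 0B \cite{hs2,kpt}. The endpoint
therefore depends on the parity of $r_-$. For even $k$, we call the parent theory 0A or 0B
according to its endpoint when $r_-=0$.

We take $m$ constant and define the \emph{descendant} of a brane to be the boundary condition
that remains at worldsheet energies far below $m$. This is the same sense in which a linear
open tachyon produces a lower brane in \cite{kmm}. In the time-dependent solutions of
\cite{hs1}, $m$ grows exponentially along a null direction. Appendix B shows that their
late-time behavior near a string endpoint is governed by the same problem.

\section{D-branes}

A D-brane of type $\eta=\pm1$ preserves one of two combinations of the left and right
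supercharges. Put the end of the string at $\sigma=0$, with $\sigma\geq0$, and define
\begin{equation}
\lambda=\frac{\psi+\eta\tilde\psi}{\sqrt2}\,,\qquad
\chi=\frac{\psi-\eta\tilde\psi}{\sqrt2}\,,\qquad
A=\partial_\sigma-\eta M\,.
\end{equation}
With $\Pi$ the momentum conjugate to $Z$, the preserved supercharge and the Hamiltonian are
\begin{equation}
Q=\int d\sigma\,(\lambda\cdot\Pi+\chi\cdot AZ)\,,\qquad
H=Q^2=\int d\sigma\left(\tfrac12\Pi^2+\tfrac12|AZ|^2+i\chi\cdot A\lambda\right).
\label{Q}
\end{equation}
The fermion term equals
$\frac i2(\psi\cdot\psi'-\tilde\psi\cdot\tilde\psi')-i\psi\cdot M\tilde\psi$ up to a total
derivative, and
\begin{equation}
\tfrac12\int d\sigma\,|AZ|^2=\tfrac12\int d\sigma\left(|Z'|^2+|MY|^2\right)+\eta W(Y(0))\,.
\label{square}
\end{equation}
The bulk theory is thus independent of $\eta$. The last term is the boundary potential
required by worldsheet supersymmetry (see, for example, \cite{lz}). It expresses the opposite
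tachyon couplings of D+ and D$-$ branes \cite{kt,thompson}. We fix the sign of the tachyon so
that a D+ couples to $+W$.

A planar D$p$-brane is specified by a $p$-plane $\Lambda\subset\Rn\oplus V$ and a constant
flux $\cF$, which is an antisymmetric operator on $\Lambda$. The time direction is Neumann
and will be suppressed. We require $Z(0),\lambda(0)\in\Lambda$ and add the boundary Lagrangian
\begin{equation}
L_\partial=\tfrac12\dot Z\cdot\cF Z+\tfrac i2\lambda\cdot\cF\lambda\,.
\label{flux}
\end{equation}
The remaining boundary conditions follow by varying the action. For $\cF=0$, they give
$\psi=\eta\tilde\psi$ along the brane and $\psi=-\eta\tilde\psi$ normal to it.

Unstable systems carry $f$ boundary Majorana fermions with $\{\Gamma_a,\Gamma_b\}=\delta_{ab}$
\cite{witten,kmm,kpt}. A stable D$p$ has $f=0$, an unstable $\widehat{{\rm D}p}$ has $f=1$,
and a D$p\,\overline{\rm D}p$ pair has $f=2$. In general one has $2^{f/2-1}$ pairs for even
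$f>0$ and $2^{(f-1)/2}$ unstable branes for odd $f$. An open tachyon enters as
\begin{equation}
Q\rightarrow Q+\Gamma_aT^a(Z(0))\,.
\label{opentach}
\end{equation}

Finally, split $V=V_c\oplus V_s$, where $\eta M$ is positive on $V_c$ and negative on $V_s$.
A static string with $Y(0)=y$ has least energy when $Y=e^{-|M|\sigma}y$. By (\ref{square}),
this energy is
\begin{equation}
\tfrac12\,y\cdot(|M|+\eta M)\,y=y_c\cdot|M|\,y_c\,.
\label{static}
\end{equation}
The endpoint is confined along $V_c$ and slides freely along $V_s$, so we call these the
\emph{confining} and \emph{sliding} directions. They are interchanged by
$\eta\rightarrow-\eta$. We write $r=\dim V_c=r_\eta$.

\section{Descent Relations}

Take a stable planar D$p$-brane of type $\eta$, with $\Lambda$ passing through the origin.
Let $\pi$ be the projection onto $\Rn$, and set
\begin{equation}
\tL=\Lambda\cap(\Rn\oplus V_s)\,,\qquad \Lambda'=\pi(\tL)\,,\qquad j=p-\dim\tL\,.
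\end{equation}
Equivalently, $j$ is the dimension of the projection of $\Lambda$ onto $V_c$. Our main result
is the following rule.

\begin{description}
\item[(a)] Suppose $\Lambda\cap V_s=0$, so that $\pi$ identifies $\tL$ with $\Lambda'$. The
descendant lies on $\Lambda'$, has the same $\eta$, and carries the flux $\cF'$ obtained by
restricting the two-form $\cF$ to $\tL$. Its dimension and its number of boundary fermions are
\begin{equation}
\boxed{\;p'=p-j\,,\qquad f=r_\eta-j\,.\;}
\label{rule}
\end{equation}
It has no other light degrees of freedom.

\item[(b)] In case (a), translating $\Lambda$ by a vector $a$ translates the descendant and
turns on a constant open tachyon with
\begin{equation}
|T|^2=2\min_{(x,y)\in\Lambda+a}y_c\cdot|M|\,y_c\,.
\label{consttach}
\end{equation}
This vanishes for every $a$ when $f=0$.

\item[(c)] If $\Lambda\cap V_s\neq0$, the descendant is not a finite stack of branes. For
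$\cF=0$, the open strings have a free noncompact boundary coordinate and no normalizable
ground state.
\end{description}

For $r_\eta\le p\le9+r_\eta$, a generic plane has $\Lambda\cap V_s=0$ and $j=r_\eta$. The
generic relations are therefore
\begin{equation}
{\rm D}p+\;\longrightarrow\;{\rm D}(p-r_+)+\,,\qquad
{\rm D}p-\;\longrightarrow\;{\rm D}(p-r_-)-\,,
\label{generic}
\end{equation}
with stable descendants. Special orientations give unstable systems.

The space $\Rn\oplus V_s$ consists of the points that reach $Y=0$ under the gradient flow
$AZ=0$. Intersecting a brane with such a set is a familiar idea in theories with more
supersymmetry \cite{hiv,bdgh}. Here there is a single real supercharge. We will derive the
boundary condition and its low-energy Hilbert space directly.

\section{Mass Flip}

We begin with an identity that holds at finite $m$ for any brane, including curved branes and
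stacks with gauge fields or open tachyons. Choose one confining eigenvector of $M$, and in
this section let $Y$ be its coordinate and $m$ its mass. In this direction
$A=\partial_\sigma-m$.

On $L^2(\mathbb{R}_+)$, define
\begin{equation}
\varphi(\sigma)=\sqrt{2m}\,e^{-m\sigma}\,,\qquad
(Uh)(\sigma)=h(\sigma)-2m\int_0^\sigma d\sigma'\,e^{-m(\sigma-\sigma')}h(\sigma')\,.
\end{equation}
The unit vector $\varphi$ is the Majorana edge mode of a massive fermion \cite{gz,aabv}. The
operator $U$ multiplies the Laplace transform of $h$ by $(z-m)/(z+m)$. This factor has unit
modulus on the imaginary axis, so $U$ is an isometry. Its range consists of the functions
whose Laplace transform vanishes at $z=m$, which is the orthogonal complement of $\varphi$.
Therefore
\begin{equation}
\chi=U\tilde\chi-\Gamma\varphi
\label{change}
\end{equation}
is an orthogonal change of variables from $\chi$ to a field $\tilde\chi$ and one Majorana
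fermion $\Gamma$. It preserves the kinetic terms and the anticommutators.

For any $Y$ of finite energy,
\begin{equation}
\int_0^\sigma d\sigma'\,e^{-m(\sigma-\sigma')}(Y'+mY)=Y(\sigma)-e^{-m\sigma}Y(0)\,,
\end{equation}
and hence
\begin{equation}
(\partial_\sigma-m)Y=U(\partial_\sigma+m)Y-\sqrt{2m}\,Y(0)\,\varphi\,.
\end{equation}
Taking the inner product with (\ref{change}), we find
\begin{equation}
\boxed{\;\int d\sigma\,\chi\,(\partial_\sigma-m)Y
=\int d\sigma\,\tilde\chi\,(\partial_\sigma+m)Y+\sqrt{2m}\,\Gamma\,Y(0)\,.\;}
\label{flip}
\end{equation}
The left side is the term in $Q$ for a confining direction. The right side is the term for a
sliding direction, together with an open tachyon (\ref{opentach}).

We have not changed $Z$, $\Pi$, $\lambda$ or the Chan-Paton operators, so any boundary
interaction built from them is unaffected. The Jacobian of (\ref{change}) is independent of
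the fields and of the brane, and it cancels in normalized correlators. If the boundary
interaction also involves $\chi(0)$, we substitute
\begin{equation}
\chi(0)=\tilde\chi(0)-\sqrt{2m}\,\Gamma\,.
\label{chi0}
\end{equation}
We conclude that \emph{a brane for which $Y$ is confining is equivalent to the same brane
with the sign of that mass reversed, one extra boundary fermion, and the open tachyon
$T=\sqrt{2m}\,Y$.} Reversing the mass exchanges 0A with 0B, in agreement with the change in
the parity of $f$.

The identity resembles the flips of \cite{dgp}, in which a boundary multiplet converts Neumann
into Dirichlet conditions in the infrared. Equation (\ref{flip}) reverses a bulk mass instead,
and it requires no limit.

It also suggests why (\ref{rule}) holds. Flipping every confining direction produces $r$
boundary fermions, with tachyons proportional to the components of $Y_c$. Exactly $j$ of these
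components are independent on $\Lambda$, and each such kink removes one dimension and one
fermion. The next section gives the proof.

\section{Planar Branes}

The action is quadratic, so it is enough to find the normal modes. Let $(u,v)$ stand for
either $(\dot Z,AZ)$ or $(\lambda,\chi)$. From (\ref{Q}) and (\ref{flux}), both pairs obey
the same equations and boundary conditions,
\begin{gather}
\dot u=(\partial_\sigma+\eta M)v\,,\qquad \dot v=(\partial_\sigma-\eta M)u\,,\label{eom}\\
u(0)\in\Lambda\,,\qquad v(0)-\cF u(0)\perp\Lambda\,.\label{bc}
\end{gather}
Introduce $w_\pm=u\pm v$. For the fermions, $w_+=\sqrt2\,\psi$ and
$w_-=\sqrt2\,\eta\tilde\psi$. Then (\ref{bc}) reads $w_-(0)=Rw_+(0)$, where the orthogonal
matrix $R$ is $(1-\cF)(1+\cF)^{-1}$ on $\Lambda$ and $-1$ on $\Lambda^\perp$. Equations
(\ref{eom}) become
\begin{equation}
\dot w_+=w_+'-\eta Mw_-\,,\qquad \dot w_-=-w_-'+\eta Mw_+\,.
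\label{weq}
\end{equation}

Consider a mode $e^{-i\omega t}$ with $|\omega|$ below every eigenvalue of $|M|$. Its $X$
components are an incoming wave $w_+^X$ and an outgoing wave $w_-^X$. Its $Y$ components decay
as $e^{-\kappa\sigma}$, with $\kappa=\sqrt{M^2-\omega^2}$. The first of equations (\ref{weq})
gives $(\kappa-i\omega)w_+^Y=-\eta Mw_-^Y$, or
\begin{equation}
w_+^Y=Se^{i\alpha}w_-^Y\,,\qquad \sin\alpha=\omega|M|^{-1}\,,\qquad
S=\begin{cases}-1&\text{on }V_c\\+1&\text{on }V_s\,.\end{cases}
\label{return}
\end{equation}
Combining this with $w_-=Rw_+$ and eliminating $w^Y$, we obtain the exact reflection matrix
of the ten-dimensional fields:
\begin{equation}
w_-^X=R'(\omega)\,w_+^X\,,\qquad
R'(\omega)=R_{XX}+R_{XY}\left(e^{-i\alpha}-C\right)^{-1}SR_{YX}\,,\qquad C=SR_{YY}\,.
\label{refl}
\end{equation}
The same matrix relates the bosonic waves and relates $\psi$ to $\eta\tilde\psi$. The
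descendant therefore has the same $\eta$ as its parent.

The limit $\omega/m\rightarrow0$ needs care, since $1-C$ may have a kernel $N$. The matrix
$O={\rm diag}(1,S)R$ is orthogonal, and its $YY$ block is $C$. For $n\in N$, the vector $On$
has $Y$ component $n$ and the same length as $n$. Hence $On=n$, and also $O^Tn=n$. It follows
that $R_{XY}$ annihilates $N$, that the range of $SR_{YX}$ lies in $N^\perp$, and that $1-C$
maps $N^\perp$ invertibly to itself.

Now expand $e^{-i\alpha}=1-i\omega|M|^{-1}+O(\omega^2/m^2)$. Because $|M|^{-1}$ is positive,
the $NN$ block of $e^{-i\alpha}-C$ has an inverse of order $m/\omega$. The off-diagonal blocks
are of order $\omega/m$, so eliminating $N$ changes the $N^\perp$ block only at order
$\omega/m$. Thus
\begin{equation}
R'(\omega)=R_0'+O(\omega/m)\,,\qquad R_0'=R_{XX}+R_{XY}(1-C)^{-1}SR_{YX}\,,
\end{equation}
with the inverse taken on $N^\perp$. Moreover, every incoming $w_+^X$ extends to a solution at
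$\omega=0$ with $w_-^X=R_0'w_+^X$, by taking $w_+^Y=(1-C)^{-1}SR_{YX}w_+^X$.

We can identify $R_0'$ from these solutions. At $\omega=0$, equation (\ref{return}) says
\begin{equation}
u_c=0\,,\qquad v_s=0\,.
\label{zerofreq}
\end{equation}
The first condition, together with (\ref{bc}), puts $u(0)$ in $\tL$. A vector $z\in\tL$ has no
$V_c$ component and $v$ has no $V_s$ component, so (\ref{bc}) also gives
\begin{equation}
0=z\cdot(v-\cF u)=\pi z\cdot v_X-z\cdot\cF u\,.
\end{equation}
When $\Lambda\cap V_s=0$, these two statements are
\begin{equation}
u_X\in\Lambda'\,,\qquad v_X-\cF'u_X\perp\Lambda'\,.
\end{equation}
They are the conditions (\ref{bc}) for a brane on $\Lambda'$ with flux $\cF'$.

It remains to count the modes bound to the end of the string. Such a mode has $w^X=0$ and
requires $\det(e^{-i\alpha}-C)=0$. This determinant depends only on $\omega/m$ and is analytic
near the origin. It is nonzero for small positive imaginary $\omega$, because there
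$e^{-i\alpha}>1$ while $\|C\|\leq1$. Its zeros are therefore isolated, and every bound state
of nonzero frequency has an energy of order $m$.

For a fermionic zero mode, (\ref{zerofreq}) and $w^X=0$ give $\lambda(0)\in\Lambda\cap V_s=0$.
Then (\ref{bc}) leaves
\begin{equation}
\lambda=0\,,\qquad \chi=e^{-|M|\sigma}n\,,\qquad n\in V_c\cap\Lambda^\perp\,.
\label{zeromodes}
\end{equation}
The space $V_c\cap\Lambda^\perp$ is the orthogonal complement in $V_c$ of the projection of
$\Lambda$. Its dimension is $r-j$.

A normalizable bosonic zero mode obeys $(\partial_\sigma+\eta M)AZ=0$, with $Z(0)\in\Lambda$
and $AZ(0)\perp\Lambda$. Multiplying by $Z$ and integrating by parts gives $AZ=0$. This forces
$Z(0)\in\Lambda\cap V_s=0$, so there is no such mode.

The states below the scale $m$ are thus built from the massless waves of the brane
$(\Lambda',\cF')$ and from $r-j$ Majorana operators. This proves (a). Appendix A confirms the
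count by computing the tension.

For (b), choose $(x,y)\in\Lambda+a$ to minimize $y_c\cdot|M|y_c$, and shift $Z$ by the static
configuration $Z_a=(x,e^{-|M|\sigma}y)$. This restores the condition $Z(0)\in\Lambda$ and
changes (\ref{flux}) by a total derivative. The supercharge gains the term
$\int\chi\cdot AZ_a$, where
\begin{equation}
AZ_a=-e^{-|M|\sigma}\,2|M|y_c\,.
\end{equation}
At the minimum, $|M|y_c$ is orthogonal to $\Lambda$, so $AZ_a$ is one of the zero modes
(\ref{zeromodes}). The new term therefore has the form $\Gamma_aT^a$ with constant $T$, and
$|T|^2=\int|AZ_a|^2=2y_c\cdot|M|y_c$. The descendant passes through $x$.

For (c), take $0\neq y\in\Lambda\cap V_s$. The function $e^{-|M|\sigma}y$ is normalizable,
satisfies the boundary condition and is annihilated by $A$. When $\cF=0$, its normalized
coefficients $\xi$ in $Z$ and $\lambda_0$ in $\lambda$ decouple exactly:
\begin{equation}
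Q=\lambda_0\,p_\xi+Q_\perp\,,\qquad H=\tfrac12p_\xi^2+H_\perp\,.
\end{equation}
Comparison with (\ref{opentach}) shows that this is a continuum of branes labeled by a
constant tachyon $p_\xi$. There is no normalizable ground state. For general $\cF$, Appendix A
shows that the boundary partition function per unit ten-dimensional volume is infinite, which
excludes a finite stack.

\section{Kinks and Orbifolds}

Let $e$ be a confining eigenvector of $M$ that is normal to the brane. There are two simple
ways to change the descendant.

First, reverse the sign of the eigenvalue of $e$. This exchanges 0A with 0B and lowers $r$ by
one, leaving $j$ unchanged. By (\ref{rule}), the descendant keeps its dimension and loses one
boundary fermion. The effect on both the bulk and the brane is that of the $(-1)^{F_L^s}$
orbifold in \cite{thompson}.

Second, tilt a direction of the brane that lies in $\Rn$ toward $e$. This leaves the bulk
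unchanged and raises $j$ by one. The descendant loses one dimension and one boundary fermion,
which is the effect of the tachyonic kink.

For $k=2$, figure 1 shows the descendants of one stable brane of the twelve-dimensional 0B
theory. They form a complete triangle of the descent diagram of \cite{thompson}. The other
triangles come from the other values of $p$ and from the 0A parent.

\begin{center}
\begin{tabular}{c|ccccc}
 & $r_\eta=2$ (0B) & & $r_\eta=1$ (0A) & & $r_\eta=0$ (0B)\\ \hline
 & & & & & \\[-8pt]
$j=0$ & D$p\,\overline{\rm D}p$ & $\rightarrow$ & $\widehat{{\rm D}p}$ & $\rightarrow$ & D$p$\\
 & $\downarrow$ & & $\downarrow$ & & \\
$j=1$ & $\widehat{{\rm D}(p-1)}$ & $\rightarrow$ & D$(p-1)$ & & \\
 & $\downarrow$ & & & & \\
$j=2$ & D$(p-2)$ & & & &
\end{tabular}\\[6pt]
Figure 1: Descendants of a stable D$p$ of type $\eta$, with $p$ odd. All have type $\eta$.\\
Horizontal arrows reverse an eigenvalue of $M$. Vertical arrows rotate the brane.
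\end{center}

The rotation reproduces the kink dynamically as well. Take a brane at angle $\theta$ in the
plane of one $X$ and one confining $Y$ of mass $m$. Then $R_{XX}=-R_{YY}=\cos2\theta$ and
$R_{XY}=R_{YX}=\sin2\theta$, so (\ref{refl}) gives
\begin{equation}
R'(\omega)=\frac{1-e^{-i\alpha}\cos2\theta}{\cos2\theta-e^{-i\alpha}}
\;\longrightarrow\;\frac{i\omega+b^2}{i\omega-b^2}\,.
\end{equation}
The limit is $m\rightarrow\infty$ with $b=\sqrt{2m}\,\theta$ fixed. The result is the
reflection amplitude for the boundary condition $X'=b^2X$, which is produced by the linear
kink $T=bX$ of \cite{kmm}.

The same scaling gives any open tachyon profile. A brane at $Y=\Phi(X)$ can be described as a
brane at $Y=0$ with the term $-\Phi^a(X(0))\chi_a(0)$ added to $Q$. Indeed, this term subtracts
$\Phi\,\delta(\sigma)$ from $\partial_\sigma Y$, and finite energy then forces $Y$ to jump to
$\Phi$. For a stack of $n$ branes, the $\Phi^a$ are Hermitian $n\times n$ matrices and the
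coupling is the T-dual of a Wilson line.

Work in an eigenbasis of $M$, with masses $m_a$, and flip all the confining directions. By
(\ref{chi0}), the coupling becomes exactly
\begin{equation}
\sum_{a\in V_c}\Gamma_aT^a(X)-\sum_a\Phi^a(X)\,\tilde\chi_a(0)\,,\qquad
T^a=\sqrt{2m_a}\,\Phi^a\,,
\label{nonab}
\end{equation}
where $\tilde\chi_a=\chi_a$ for $a\in V_s$. Every $\tilde\chi_a$ now belongs to a sliding
Dirichlet multiplet, which is free and independent of $X$ and $\Gamma$.

The correlators of $\tilde\chi_a(0)$ and its superpartner are generated by prescribing
boundary values for that multiplet. From (\ref{Seff}) in Appendix A, their two-point functions
at Euclidean frequency $\omega$ are proportional to $K_a/\omega$ and $K_a$, where
\begin{equation}
0\leq K_a(\omega)=\sqrt{\omega^2+m_a^2}-m_a\leq\frac{\omega^2}{2m_a}\,.
\end{equation}
Take $m\rightarrow\infty$, holding fixed $T^a$ for $a\in V_c$ and $\Phi^a$ for $a\in V_s$.
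With any fixed cutoff on boundary frequencies, every Wick contraction of the second term in
(\ref{nonab}) tends to zero. Order by order in the profiles, only $\Gamma_aT^a(X)$ remains.

For $r=1$, this is the general tachyon on $n$ unstable branes. For $r=2$, $T^1+iT^2$ is the
general tachyon on $n$ brane-antibrane pairs, with the same gauge field on branes and
antibranes \cite{kl}. In both cases the open tachyon is the position of stable branes in a
removed direction. Kutasov and Sen \cite{geom} proposed a geometric interpretation of this
kind, based on branes near NS5-branes. Equation (\ref{nonab}) realizes the idea in a different
background, with an explicit map between the two fields.

\section{D+ versus D$-$}

The diagram in figure 1 is the same for both types of brane, but their positions in it differ.
Changing an eigenvalue normal to the brane from positive to negative lowers $r_+$ and raises
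$r_-$. A D+ therefore moves one step to the right, while a D$-$ on the same plane moves one
step to the left.

The contrast is greatest when $M$ is positive. Then $V_c=V$ for a D+, and the descendant lies
on the \emph{intersection} $\Lambda\cap\Rn$. For a D$-$ we have $V_s=V$, and the descendant
lies on the \emph{projection} $\pi(\Lambda)$, provided $\Lambda\cap V=0$. Table 1 lists the
cases for a single extra direction.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Parent & $\eta M>0$ & $\eta M<0$\\ \hline\hline
D$p$ containing the $Y$ axis & stable D$(p-1)$ & no finite stack\\ \hline
D$p$ tilted toward $Y$, not containing it & stable D$(p-1)$ & stable D$p$\\ \hline
D$p$ at fixed $Y=y$ & $\widehat{{\rm D}p}$ with $T=\sqrt{2|M|}\,y$ & stable D$p$, for any $y$\\ \hline
\end{tabular}\\[5pt]
Table 1: Descendants of a stable brane for $k=1$.
\end{center}

The two entries in the last row correspond to the two sides of the 0A/0B wall of \cite{amuw},
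across which $M$ changes sign. They agree with the conversion of charged into uncharged branes
found there, and they identify the tachyon on the uncharged side with the parent's position.

The rule also applies to transitions that end in type II. These have $V=\{(y_1,y_2)\}$ with
$y_1,y_2\in\mathbb{R}^n$ and $W=m\,y_1\cdot y_2$. One orbifolds by $g$, the product of the
left-moving worldsheet fermion parity and $y_2\rightarrow-y_2$ \cite{hs1}. A brane of the
orbifold is a pair consisting of $(\Lambda,+)$ and its image $(g\Lambda,-)$ \cite{gmu}.

The reflection exchanges the two eigenspaces of $M$, so it maps the confining directions of
the first brane to those of the second. Both therefore have the same $\Lambda'$, $\cF'$ and
$f$. Their descendants are a D+ and a D$-$ exchanged by $g$, which together form the type II
brane given by (\ref{rule}) with $r=n$.

For example, a brane that fills the $y_1$ directions and sits at $y_2=0$ has $j=n$ and
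descends to one stable type II brane. A brane that fills all of $V$, as do the probes in
\cite{gmu}, contains $V_s$. For a quadratic tachyon it falls under case (c).

\section{Summary}

Closed tachyon condensation defines a descent relation for type 0 D-branes. A planar brane
descends to a finite stack exactly when it contains no sliding direction. Its descendant is
found by intersecting with $\Rn\oplus V_s$ and projecting to $\Rn$, and it carries $r_\eta-j$
boundary fermions. Both operations in the chains of \cite{thompson} are reproduced by this one
rule. The value of $\eta$ is again conserved, but it now decides which directions confine, so
D+ and D$-$ branes on the same plane can have descendants of different dimension and stability.

The planar rule and the identity (\ref{flip}) are exact results in the worldsheet theory with
superpotential (\ref{W}). The limit for nonlinear open tachyon profiles was established order
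by order at fixed cutoff. We have not treated nonquadratic closed tachyons or string loops.

\section*{Appendix A: Tension and R-R Charge}

In this appendix, we compute the boundary partition function on a semi-infinite cylinder with
Euclidean time $\tau\sim\tau+\ell$. Expand the boundary values of $Z$ and $\lambda$ in modes
$e^{i\omega\tau}$. The classical boson in the interior is
$e^{-\sqrt{\omega^2+M^2}\,\sigma}Z_\omega$. For the fermions, integrating out $\chi$ gives the
bosonic quadratic form $\int d\sigma\,(\omega^2|\lambda|^2+|A\lambda|^2)$ multiplied by
$i/\omega$. Including (\ref{flux}), the action for the boundary values is
\begin{gather}
S_\partial=\frac\ell2\sum_\omega Z_{-\omega}\cdot(K-\omega\cF)Z_\omega
+\frac\ell2\sum_\omega\frac i\omega\,\lambda_{-\omega}\cdot(K-\omega\cF)\lambda_\omega\,,
\label{Seff}\\
K(\omega)=\sqrt{\omega^2+M^2}+\eta M\,.\nonumber
\end{gather}

The tension is measured with antiperiodic fermions. For $\omega>0$, define
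\begin{equation}
G(\omega)=\det{}_\Lambda\left(K(\omega)/\omega-\cF\right)>0\,,\qquad \omega_x=2\pi x/\ell\,.
\end{equation}
The interior determinants do not depend on $\Lambda$. Dividing by the partition function
$\mathcal{Z}_0$ of a point brane at the origin with the same $\eta$, we get
\begin{equation}
\frac{\mathcal{Z}_\Lambda}{\mathcal{Z}_0}
=\sqrt{G(\infty)}\;\prod_{n=1}^\infty\frac{G(\omega_{n-1/2})}{G(\omega_n)}
\int_\Lambda\frac{d^pZ}{(2\pi)^{p/2}}\;e^{-\ell\,Y_c\cdot|M|Y_c}\,.
\label{Zexact}
\end{equation}
The paired product converges. The prefactor and the measure come from the short-distance
regularization, so they are fixed by the Born-Infeld tension at $M=0$.

If $\Lambda\cap V_s\neq0$, the integrand is positive and constant along that subspace. The
partition function per unit volume of $\Lambda'$ is then infinite for every $m$, as claimed
in (c).

Otherwise, write $\Lambda$ as an orthogonal sum $\tL\oplus\Lambda_1$, with
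$\dim\Lambda_1=j$. As $\omega\rightarrow0$, the matrix $K/\omega$ equals $1$ on $\Rn$, tends
to $0$ on $V_s$, and behaves as $2|M|/\omega$ on $V_c$. With $P_c$ the projection onto $V_c$,
this gives
\begin{equation}
\omega^jG(\omega)\rightarrow D_1D_2\,,\qquad
D_1=\det{}_{\Lambda_1}(2P_c|M|P_c)\,,\qquad D_2=\det{}_{\tL}(\pi^T\pi-\cF)>0\,.
\end{equation}
We can therefore write $G=(1+m^2/\omega^2)^{j/2}\,h(\omega/m)$, where $h$ is smooth and
positive on $[0,\infty]$, with $h(0)=m^{-j}D_1D_2$ and $h(\infty)=G(\infty)$.

By the product formulas for $\cosh$ and $\sinh$, the first factor contributes
$[\frac{m\ell}2\coth\frac{m\ell}2]^{j/2}$ to the product in (\ref{Zexact}). The logarithm of
the contribution of $h$ is a Riemann sum, which tends to $-\frac12\int_0^\infty(\log h)'$ as
$m\ell\rightarrow\infty$. The factors in front of the integral therefore behave as
$(\ell/2)^{j/2}\sqrt{D_1D_2}$. The Gaussian integral over $\Lambda_1$ is
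$\ell^{-j/2}D_1^{-1/2}$. Changing variables from $\tL$ to $\Lambda'$, we find
\begin{equation}
\frac{\mathcal{Z}_\Lambda}{\mathcal{Z}_0}\;\longrightarrow\;
2^{-j/2}\int_{\Lambda'}\frac{d^{p'}X}{(2\pi)^{p'/2}}\,\sqrt{\det(1+\cF')}\,.
\end{equation}
The point brane has $r$ free boundary fermions, which contribute $2^{r/2}$. The descendant
thus has the Born-Infeld tension of a $p'$-brane multiplied by $2^{(r-j)/2}=2^{f/2}$. This is
the required factor: $1$ for a stable brane, $\sqrt2$ for an unstable brane, and $2$ for a pair.

The R-R charge is measured with periodic fermions. The nonzero modes then cancel between the
two terms of (\ref{Seff}). The constant mode of $\chi$ is a Lagrange multiplier imposing
$A\lambda=0$. For bounded $\lambda$, this forces $\lambda_c(0)=0$ and leaves the other
components free. Reading $\lambda(0)$ as $dZ$, we see that the usual R-R coupling on $\Lambda$
is multiplied by the form
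\begin{equation}
e^{-\ell\,Y_c\cdot|M|Y_c}\;dY_c^1\wedge\cdots\wedge dY_c^r\,.
\end{equation}
This form vanishes on $\Lambda$ when $f>0$, so the unstable descendants are neutral. When
$f=0$, it integrates to a nonzero constant over $\Lambda_1$. Once an orientation of $V_c$ is
fixed, the orientation that $\Lambda$ induces on $\tL$ decides whether the descendant is a
brane or an antibrane.

\section*{Appendix B: Time-Dependent Solutions}

In the solutions of \cite{hs1}, $m=\mu e^{\beta X^+}$ with $X^\pm=(X^0\pm X^1)/\sqrt2$. Take
the branes to contain the $X^1$ direction, with no flux along it. Since $W$ does not depend on
$X^-$, the field $X^+$ obeys the free wave equation with Neumann conditions. We can use the
light-cone gauge $X^+\propto t$, $\psi^+=\tilde\psi^+=0$. The transverse fields then have the
action of section 2 on the strip $0\leq\sigma\leq\pi$, with $m=\mu e^{\gamma t}$ for some
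$\gamma>0$.

As for the closed strings in \cite{hs1}, a conformal change of coordinates removes the time
dependence. Set
\begin{equation}
t'=\gamma^{-1}e^{\gamma t}\cosh\gamma\sigma\,,\qquad
\sigma'=\gamma^{-1}e^{\gamma t}\sinh\gamma\sigma\,,
\end{equation}
so that $-dt'^2+d\sigma'^2=e^{2\gamma t}(-dt^2+d\sigma^2)$. The bulk terms become those of a
constant mass $\mu$. So does the boundary term $\eta W\,dt$, because $e^{\gamma t}dt$ is the
proper time along each end.

The ends follow the straight lines $\sigma'=0$ and $\sigma'=t'\tanh\pi\gamma$. Each is at rest
in an inertial frame, and in that frame its neighborhood is exactly the half-line problem
solved above. The proper length of the string grows as $e^{\gamma t}$, so the coupling between
the ends through the massive fields dies away. A massless mode of frequency $\omega$ in $t$
has proper frequency $\omega e^{-\gamma t}$. Late times therefore correspond to the limit
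$\omega/m\rightarrow0$ of section 5. Strings that acquire massive $Y$ quanta are expelled from
the condensate \cite{hs1}. We have not computed the probability that this happens.

There is a check on this picture. By (\ref{consttach}), a displaced brane acquires an open
tachyon proportional to $\sqrt m\propto e^{\beta X^+/2}$. The closed tachyon equation gives
$e^{\beta X^+}$ the weights $(\frac12,\frac12)$, and hence boundary weight $1$. The weight of
a null exponential is linear in its exponent, so $e^{\beta X^+/2}$ has boundary weight
$\frac12$. This is the on-shell condition for the open superstring tachyon. A static
displacement of the parent thus descends to a lightlike rolling tachyon of the kind studied in
\cite{hschnabl}.

\begin{thebibliography}{99}

\bibitem{sen} A. Sen, ``Non-BPS states and branes in string theory,'' hep-th/9904207.

\bibitem{thompson} D. M. Thompson, ``Descent relations in type 0A/0B,'' hep-th/0105314.

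\bibitem{kpt} J. Kaidi, J. Parra-Martinez and Y. Tachikawa, ``Topological superconductors on
superstring worldsheets,'' arXiv:1911.11780.

\bibitem{hs1} S. Hellerman and I. Swanson, ``Dimension-changing exact solutions of string
theory,'' hep-th/0612051.

\bibitem{hs2} S. Hellerman and I. Swanson, ``Charting the landscape of supercritical string
theory,'' arXiv:0705.0980.

\bibitem{kaidi} J. Kaidi, ``Stable vacua for tachyonic strings,'' arXiv:2010.10521.

\bibitem{amuw} E. Anastasi, M. Montero, A. M. Uranga and C. Wang, ``What IIB looks IIA string:
String cobordisms via non-compact CFTs,'' arXiv:2603.00225.

\bibitem{hmpt} J. J. Heckman, J. McNamara, J. Parra-Martinez and E. Torres, ``GSO defects:
IIA/IIB walls and the surprisingly known R7-brane'' (2025).

\bibitem{gmu} I. Garc\'ia-Etxebarria, M. Montero and A. M. Uranga, ``Closed tachyon solitons
in type II string theory,'' arXiv:1505.05510.

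\bibitem{mt} S. Minwalla and T. Takayanagi, ``Evolution of D-branes under closed string
tachyon condensation,'' hep-th/0307248.

\bibitem{green} D. Green, ``Nothing for branes,'' hep-th/0611003.

\bibitem{kmm} D. Kutasov, M. Mari\~no and G. Moore, ``Remarks on tachyon condensation in
superstring field theory,'' hep-th/0010108.

\bibitem{lz} U. Lindstr\"om and M. Zabzine, ``N=2 boundary conditions for non-linear sigma
models and Landau-Ginzburg models,'' hep-th/0209098.

\bibitem{kt} I. R. Klebanov and A. A. Tseytlin, ``D-branes and dual gauge theories in type 0
strings,'' hep-th/9811035.

\bibitem{witten} E. Witten, ``D-branes and K-theory,'' hep-th/9810188.

\bibitem{hiv} K. Hori, A. Iqbal and C. Vafa, ``D-branes and mirror symmetry,'' hep-th/0005247.

\bibitem{bdgh} M. Bullimore, T. Dimofte, D. Gaiotto and J. Hilburn, ``Boundaries, mirror
symmetry, and symplectic duality in 3d $\mathcal{N}=4$ gauge theory,'' arXiv:1603.08382.

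\bibitem{gz} S. Ghoshal and A. Zamolodchikov, ``Boundary S-matrix and boundary state in
two-dimensional integrable quantum field theory,'' hep-th/9306002.

\bibitem{aabv} N. Acharyya, M. Asorey, A. P. Balachandran and S. Vaidya, ``Supersymmetry:
Boundary conditions and edge states,'' arXiv:1501.00634.

\bibitem{dgp} T. Dimofte, D. Gaiotto and N. M. Paquette, ``Dual boundary conditions in 3d
SCFT's,'' arXiv:1712.07654.

\bibitem{kl} P. Kraus and F. Larsen, ``Boundary string field theory of the
D$\overline{\rm D}$ system,'' hep-th/0012198; T. Takayanagi, S. Terashima and T. Uesugi,
``Brane-antibrane action from boundary string field theory,'' hep-th/0012210.

\bibitem{geom} D. Kutasov, ``A geometric interpretation of the open string tachyon,''
hep-th/0408073; A. Sen, ``Geometric tachyon to universal open string tachyon,''
hep-th/0703157.

\bibitem{hschnabl} S. Hellerman and M. Schnabl, ``Light-like tachyon condensation in open
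string field theory,'' arXiv:0803.1184.

\end{thebibliography}

\end{document}
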